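\documentclass[10pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dR}{\mathrm{dR}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}

\title[Frobenius twisted de Rham cohomology]{Formality and automorphisms of\\ Frobenius twisted de Rham cohomology}
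\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Mondal that the Frobenius twisted de Rham cohomology functor has automorphism group $\mathbb{G}_m$. An explicit dg subalgebra identifies the functor with an exterior algebra. Its automorphisms are then determined by a calculation on the affine line and a comparison of weights. The argument needs no stacks, Witt vectors or $\mathbb{G}_a^{\perf}$-modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

After computing the endomorphisms of de Rham cohomology in \cite{LM24}, Li and Mondal turned in \cite{LM25} to its pullback along Frobenius. The purpose of this note is to give a simpler proof of their main result. Throughout, $k$ is a perfect field of characteristic $p>0$, and $\CAlg(B)$ is the $\infty$-category of $E_\infty$-algebras over a ring $B$.

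\begin{definition}\label{def:functor}
For a smooth $k$-scheme $X$ with relative Frobenius $F\colon X\to X^{(1)}$, put
\[
K_X := F^*F_*\Omega^*_{X/k}=\cO_X\otimes_{\cO_{X^{(1)}}}\Omega^*_{X/k}.
\]
This is a commutative dg $\cO_X$-algebra with differential $1\otimes d$. \emph{Frobenius twisted de Rham cohomology} is the functor
\[
F^*F_*\dR\colon (\mathrm{Sch}^{\mathrm{sm}}_k)^{\mathrm{op}}\to\CAlg(k),\qquad X\mapsto R\Gamma(X,K_X).
\]
\end{definition}

\begin{definition}\label{def:moduli}
For a commutative $k$-algebra $B$, let $\mathcal{M}^{\mathrm{Aut}}(B)$ be the space of automorphisms of the $\CAlg(B)$-valued functor $F^*F_*\dR\otimes_kB$.\footnote{If $X$ is not quasi-compact, we tensor with $B$ before applying $R\Gamma$, so that the functor is a Zariski sheaf.}
\end{definition}

The result to be proved is the following.

\begin{theorem}[Li--Mondal \cite{LM25}]\label{thm:main}
There is an isomorphism of group-valued functors $\mathcal{M}^{\mathrm{Aut}}\simeq\mathbb{G}_m$. That is, for every $k$-algebra $B$ the space $\mathcal{M}^{\mathrm{Aut}}(B)$ is discrete, and it is isomorphic to the group $B^\times$, naturally in $B$.
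\end{theorem}

The proof in \cite{LM25} encodes the functor in a quasi-ideal in $\mathbb{G}_a^{\perf}$, by means of the theory developed in \cite{M22}. We work with the complex $K_X$ itself. In local coordinates it is graded, and its $i$-th cohomology has weight $pi$. The grading depends on the coordinates, but the associated filtration does not, and this makes $K_X$ functorially formal as an algebra (Proposition~\ref{prop:formal}). Rescaling the cohomology then defines the action of $\mathbb{G}_m$. To see that there are no other automorphisms, we test on the ring $k[x^{1/p^\infty}]/(x)$, where the value of the functor has a basis with pairwise distinct weights. The table compares the two proofs.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|>{\raggedright\arraybackslash}p{7em}|>{\raggedright\arraybackslash}p{16em}|>{\raggedright\arraybackslash}p{16em}|}
\hline
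\textbf{Step} & \textbf{In \cite{LM25}} & \textbf{Here}\\
\hline
Description of the functor & Transmutation of a quasi-ideal built from Witt vectors & One explicit dg subalgebra of $K_X$\\
\hline
Discreteness & Quasisyntomic descent for twisted powers of the cotangent complex & A polynomial ring is a direct summand of its perfection\\
\hline
Classification & Full faithfulness of transmutation, graded Cartier duality & Comparison of coefficients\\
\hline
\end{tabular}
\end{center}

The only outside inputs are the Cartier isomorphism, formal properties of Kan extensions, and the cotangent complex of a smooth algebra and of a hypersurface. The two applications given in \cite{LM25} can be read off from the construction.

\begin{theorem}[\cite{LM25}]\label{thm:weights}
The conjugate filtration on $F^*F_*\dR$ is stable under $\mathbb{G}_m$, which acts on its $i$-th graded piece with weight $i$.
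\end{theorem}

\begin{corollary}[Bhatt, Petrov, Vologodsky]\label{cor:decomp}
For smooth $X/k$, the complex of $\cO_X$-modules $K_X$ is quasi-isomorphic to $\bigoplus_{i\ge0}F^*\Omega^i_{X^{(1)}/k}[-i]$, functorially in $X$.
\end{corollary}

\begin{remark}[Earlier work]
Corollary~\ref{cor:decomp} was proved with the de Rham stack in \cite[Rmk.~2.7.5]{Bha23} and \cite{Pet25}, and by Vologodsky with the Azumaya algebra of differential operators (see \cite{Pet25}). Petrov also splits the conjugate filtration explicitly on quasiregular semiperfect algebras \cite[\S6]{Pet25}. We have not found the zigzag of Section~\ref{sec:formal} in the literature, but its ingredients are known. In degree zero, our filtration is the canonical filtration of \cite{JRXY06,Sun08}. The subalgebra is a variant of Deligne's d\'ecalage \cite[1.3.3]{Del71}, and its use is an instance of the principle that purity implies formality (see e.g.\ \cite{CH22}).

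Passing to semiperfect rings to make a cohomology theory discrete is the method of \cite{BMS19}, and we follow \cite{LM24,LM25} in using it. The graded ring $k[x^{1/p^\infty}]/(x)$ is the usual test object for rigidity questions of this kind; compare \cite[\S10]{BLM21} and \cite{M22}. The proof of Proposition~\ref{prop:descent} is a descendability argument in the sense of \cite[\S3]{Mat16}.
\end{remark}

\section{Reduction to an exterior algebra}\label{sec:formal}

Recall the Cartier isomorphism $\bigoplus_i\Omega^i_{X^{(1)}/k}\cong\cH^*(F_*\Omega^*_{X/k})$, a natural isomorphism of graded $\cO_{X^{(1)}}$-algebras \cite[Thm.~7.2]{Kat70}. Write $\varphi$ for the absolute Frobenius. Since $F$ is flat, we obtain
\begin{equation}\label{eq:cartier}
\cH^*(K_X)\cong\bigoplus_iF^*\Omega^i_{X^{(1)}/k}=\bigoplus_i\varphi^*\Omega^i_{X/k}.
\end{equation}
We regard this as a dg algebra with zero differential.

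\begin{construction}\label{cons:N}
Write $K=K_X$. Let $K\to\cO_X$ be the map of dg algebras given by $a\otimes b\mapsto ab$ in degree zero and by zero in positive degrees. Its kernel $J$ is a dg ideal, and we write $J^r$ for its $r$-th power. Put
\[
N^i:=\{\omega\in K^i\cap J^{pi}\ :\ d\omega\in J^{p(i+1)}\}.
\]
By the Leibniz rule and $d^2=0$, the sum $N=\bigoplus_iN^i$ is a dg $\cO_X$-subalgebra of $K$. Its terms are coherent, and it is functorial for all morphisms of smooth $k$-schemes.
\end{construction}

\begin{proposition}[Formality]\label{prop:formal}
There are quasi-isomorphisms of commutative dg $\cO_X$-algebras
\[
K\hookleftarrow N\xrightarrow{\ \pi\ }\cH^*(K),
\]
functorial in $X$.
\end{proposition}

\begin{proof}
Locally on $X$, choose \'etale coordinates $x_1,\dots,x_n$. The monomials in the $x_j$ with all exponents less than $p$ form a basis of $F_*\cO_X$ over $\cO_{X^{(1)}}$. With $t_j=1\otimes x_j-x_j\otimes1$, we therefore have
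\[
K=\cO_X\otimes_k\bigotimes_{j=1}^n\Big(k[t_j]/(t_j^p)\xrightarrow{\ d\ }k[t_j]/(t_j^p)\,dt_j\Big).
\]
Give $t_j$ and $dt_j$ weight one. This splits $K$ into subcomplexes $K_w$, and $J^r=\bigoplus_{w\ge r}K_w$. The cohomology of the $j$-th tensor factor has basis $1$ and $t_j^{p-1}dt_j$. By the K\"unneth formula,
\begin{equation}\label{eq:pure}
\cH^i(K_w)=0\quad\text{unless } w=pi.
\end{equation}
The definition of $N$ now reads $N=\bigoplus_w\tau^{\le\lfloor w/p\rfloor}K_w$. So $N\to K$ is a quasi-isomorphism by \eqref{eq:pure}.

It also follows from \eqref{eq:pure} that $\cH^i(K)\to\cH^i(K/J^{pi+1})$ is an isomorphism. A section $\omega$ of $N^i$ is closed modulo $J^{pi+1}$, and we define
\[
\pi(\omega):=[\omega]\in\cH^i(K/J^{pi+1})\cong\cH^i(K).
\]
This definition uses no coordinates and is functorial in $X$. The map $\pi$ sends a cocycle of $N$ to its class in $\cH^*(K)$. Hence it kills boundaries, and it induces the same isomorphism on cohomology as $N\to K$. Finally, in coordinates $\omega\in N^i$ has no components of weight less than $pi$, and $\pi(\omega)$ is the class of its component of weight $pi$. Hence $\pi$ is multiplicative.
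\end{proof}

\begin{notation}\label{not:E}
Fix a $k$-algebra $B$. For a smooth $k$-algebra $A$, put
\[
E(A):=\bigoplus_{i\ge0}E_i(A),\qquad E_i(A):=\big(A\otimes_{\varphi,A}\Omega^i_{A/k}\big)[-i]\otimes_kB.
\]
This is a commutative dg $B$-algebra with zero differential, which we view in $\CAlg(B)$. Writing $\delta a=1\otimes da$, we have
\begin{equation}\label{eq:Epoly}
E(k[x_1,\dots,x_n])=B[x_1,\dots,x_n]\otimes_k\Lambda_k(\delta x_1,\dots,\delta x_n),
\qquad \delta(xy)=y^p\delta x+x^p\delta y .
\end{equation}
For $b\in B^\times$, let $[b]$ be the automorphism of the functor $E$ which is multiplication by $b^i$ on $E_i$.
\end{notation}

\begin{corollary}\label{cor:reduce}
There is an equivalence $\mathcal{M}^{\mathrm{Aut}}(B)\simeq\Aut(E)$, compatible with composition and natural in $B$.
\end{corollary}

\begin{proof}
A Zariski sheaf on smooth schemes has the same automorphisms as its restriction to affine ones. By Proposition~\ref{prop:formal} and \eqref{eq:cartier}, the restriction of $F^*F_*\dR\otimes_kB$ is equivalent to $E$.
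\end{proof}

\section{Descent from the perfection}\label{sec:descent}

In this section, we show that an endomorphism of $E$ is determined by its effect on two ordinary rings. Let $\Poly_k$ be the category of finitely generated polynomial $k$-algebras. We use two standard facts.

\begin{enumerate}
\item[(a)] Let $\mathcal{C}$ be a cocomplete $\infty$-category. Left Kan extension identifies functors $\Poly_k\to\mathcal{C}$ with those functors from animated $k$-algebras to $\mathcal{C}$ which preserve sifted colimits. If a functor on $\Poly_k$ preserves finite coproducts, then its extension preserves all colimits \cite[Prop.~5.5.8.15]{HTT}.
\item[(b)] The left Kan extension of $\Omega^i_{-/k}$ is $\wedge^i\mathbb{L}_{-/k}$, and it agrees with $\Omega^i_{-/k}$ on smooth algebras. Let $S=T/I$, where $T$ is a perfect $k$-algebra and $I$ is generated by a nonzerodivisor. Then $\mathbb{L}_{S/k}\simeq\mathbb{L}_{S/T}\simeq I/I^2[1]$ and
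\[
\wedge^i\mathbb{L}_{S/k}[-i]\simeq\Gamma^i_S(I/I^2),
\]
naturally in $(T,I)$, where $\Gamma^i$ is the $i$-th divided power \cite[III.3 and I.4.3.2.1]{Ill71}.
\end{enumerate}

\begin{construction}\label{cons:kan}
Restrict $E$ to $\Poly_k$ and extend it to animated $k$-algebras by (a). Sifted colimits in $\CAlg(B)$ are computed in $D(B)$. So the underlying complex of the extension is $\bigoplus_iE_i(S)$, where
\begin{equation}\label{eq:derived}
E_i(S)=\big(S\otimes^L_{\varphi,S}\wedge^i\mathbb{L}_{S/k}\big)[-i]\otimes_kB
\end{equation}
as a module over $E_0(S)=S\otimes_kB$. By (b), this recovers $E$ on smooth algebras, and we keep the name $E$ for the extension. Left Kan extension along a fully faithful functor is fully faithful. Thus $\End(E)$ is the same space whether we use polynomial, smooth or animated algebras.

By \eqref{eq:Epoly}, $E$ preserves finite coproducts on $\Poly_k$. By (a), it preserves all colimits of animated algebras, and in particular derived tensor products.
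\end{construction}

\begin{example}\label{ex:perf}
Let $A=k[x_1,\dots,x_n]$. Its perfection $A_\perf$ is the union of the polynomial algebras $A^{1/p^r}$. Since $\delta$ kills $p$-th powers, taking the colimit of the dg algebras $E(A^{1/p^r})$ gives
\[
E(A_\perf)=E_0(A_\perf)=A_\perf\otimes_kB.
\]
It also shows that $E(A)\to E(A_\perf)$ is the projection $E(A)\to A\otimes_kB$ followed by the inclusion.
\end{example}

\begin{example}\label{ex:Q}
Put
\[
P:=k[t^{1/p^\infty}],\qquad Q:=k[x^{1/p^\infty}]/(x).
\]
We have just seen that $E(P)=B[t^{1/p^\infty}]$. By (b) and \eqref{eq:derived}, $E_i(Q)$ lies in degree zero and is free over $Q\otimes_kB$ on $e_i:=1\otimes\gamma_i(x)$. So $E(Q)$ is an ordinary ring, with $B$-basis
\[
x^ae_i\qquad(a\in\mathbb{Z}[1/p],\ \ 0\le a<1,\ \ i\ge0).
\]
Let $\mu\colon Q\to P\otimes_kQ$ be the map $x^a\mapsto t^ax^a$. It lifts to a map of the pairs in (b), so $E(\mu)$ sends $e_i$ to $1\otimes\gamma_i(tx)=1\otimes t^i\gamma_i(x)=t^{pi}\otimes\gamma_i(x)$. In $E(P\otimes_kQ)=E(P)\otimes_BE(Q)$, we therefore have
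\begin{equation}\label{eq:weights}
E(\mu)(x^ae_i)=t^{a+pi}\otimes x^ae_i.
\end{equation}
\end{example}

For $A\in\Poly_k$, let $A^{[\bullet]}$ be the \v{C}ech nerve of the flat map $A\to A_\perf$, so that $A^{[m]}=A_\perf^{\otimes_A(m+1)}$. It is functorial in $A$.

\begin{proposition}\label{prop:descent}
For $A\in\Poly_k$, the map $E(A)\to\Tot E(A^{[\bullet]})$ is an equivalence.
\end{proposition}

\begin{proof}
Put $R=E(A)$ and $R^{[\bullet]}=E(A^{[\bullet]})$. As $E$ preserves pushouts, $R^{[\bullet]}$ is the \v{C}ech nerve of $R\to R^{[0]}$. Consider the class of $R$-modules $M$ for which $M\to\Tot(M\otimes_RR^{[\bullet]})$ is an equivalence. It is closed under shifts, extensions and direct summands. It contains $R^{[0]}$, for which the augmented cosimplicial object is split.

Now $A$ is a direct summand of the $A$-module $A_\perf$. By Example~\ref{ex:perf}, $A\otimes_kB$ is a direct summand of the $R$-module $R^{[0]}$, so it belongs to the class. The ideals $\bigoplus_{j\ge i}E_j(A)$ form a finite filtration of $R$, whose graded pieces are finite sums of shifts of $A\otimes_kB$. Hence $R$ belongs to the class.
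\end{proof}

\begin{corollary}\label{cor:two}
The space $\End(E)$ is discrete. An endomorphism $\sigma$ of $E$ is determined up to homotopy by the ring endomorphisms $\sigma_P$ of $E(P)$ and $\sigma_Q$ of $E(Q)$.
\end{corollary}

\begin{proof}
We have $k[x]^{[m]}=k[x_0^{1/p^\infty},\dots,x_m^{1/p^\infty}]/(x_1-x_0,\dots,x_m-x_0)$. In the coordinates $x_0$ and $x_j-x_0$, this is $P\otimes_kQ^{\otimes m}$. So if $A$ is a polynomial ring in $n$ variables, then $A^{[m]}\cong P^{\otimes n}\otimes_kQ^{\otimes nm}$ and
\begin{equation}\label{eq:kunneth}
E(A^{[m]})\simeq E(P)^{\otimes_Bn}\otimes_BE(Q)^{\otimes_Bnm}.
\end{equation}
This is an ordinary ring, because $E(P)$ and $E(Q)$ are free $B$-modules. Ordinary $B$-algebras form a full subcategory of $\CAlg(B)$. Hence the functor $C\colon(A,[m])\mapsto E(A^{[m]})$ on $\Poly_k\times\Delta$ has a discrete space of endomorphisms.

Evaluation on $A^{[\bullet]}$ and totalization give maps
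\[
\End(E)\longrightarrow\End(C)\longrightarrow\End(\Tot C)\simeq\End(E),
\]
where the last equivalence is Proposition~\ref{prop:descent}. The composite is homotopic to the identity, since the augmentation $G(A)\to\Tot G(A^{[\bullet]})$ is natural in the functor $G$. Thus $\End(E)$ is a retract of the set $\End(C)$. It is therefore discrete, and $\sigma$ is determined by its action on the rings \eqref{eq:kunneth}. By naturality, this action is $\sigma_P^{\otimes n}\otimes\sigma_Q^{\otimes nm}$.
\end{proof}

\section{Automorphisms of \texorpdfstring{$F^*F_*\dR$}{the twisted de Rham functor} and their weights}\label{sec:aut}

We first find the effect of an automorphism on cohomology, and then show that this effect determines it.

\begin{proposition}\label{prop:coh}
Let $\theta$ be an automorphism of the functor $A\mapsto H^*E(A)$ from $\Poly_k$ to graded $B$-algebras. Then $\theta=H^*[b]$ for a unique $b\in B^\times$.
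\end{proposition}

\begin{proof}
For $A=k[x]$, write $\theta(x)=f(x)$ and $\theta(\delta x)=g(x)\,\delta x$ with $f,g\in B[x]$. By naturality, $\theta(a)=f(a)$ and $\theta(\delta a)=g(a)\,\delta a$ for every element $a$ of every $A\in\Poly_k$.

Taking $a=xy$ in $k[x,y]$ gives $f(xy)=f(x)f(y)$. The coefficient of $y$ in this identity reads $f'(0)\,x=f'(0)\,f(x)$. As $\theta$ is surjective, $x=h(f(x))$ for some $h\in B[x]$, so $f'(0)$ is a unit by the chain rule. Hence $f(x)=x$.

Next, apply $\theta$ to $\delta(xy)=y^p\delta x+x^p\delta y$ and compare the coefficients of $\delta x$. We get $y^pg(xy)=y^pg(x)$, so $g$ is a constant $b\in B$. It is a unit because $\theta$ is bijective on $B[x]\,\delta x$. By \eqref{eq:Epoly}, the elements $a$ and $\delta a$ generate $H^*E(A)$ over $B$, so $\theta=H^*[b]$. The equation $\theta(\delta x)=b\,\delta x$ gives uniqueness.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
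If $\sigma\in\End(E)$ induces the identity on $H^*E(A)$ for all $A\in\Poly_k$, then $\sigma\simeq\id$.
\end{proposition}

\begin{proof}
Let $\sigma_i$ be the composite $E_i\to E\xrightarrow{\sigma}E\to E_i$, a map of $D(B)$-valued functors. On $\Poly_k$, the functor $E_i$ takes values in $B$-modules placed in degree $i$, and these form an ordinary category. So the hypothesis gives $\sigma_i\simeq\id$ on $\Poly_k$, and then on all animated algebras by (a). Since $E(P)=E_0(P)$, it follows that $\sigma_P=\id$.

Thus $\sigma$ acts on $E(P\otimes_kQ)$ as $\id\otimes\sigma_Q$. Fix a basis element $x^ae_i$ of $E(Q)$, and write $\sigma_Q(x^ae_i)=\sum c_{a',j}\,x^{a'}e_j$ with $c_{a',j}\in B$. Since $\sigma$ commutes with $E(\mu)$, formula \eqref{eq:weights} gives
\[
\sum c_{a',j}\;t^{a'+pj}\otimes x^{a'}e_j=\sum c_{a',j}\;t^{a+pi}\otimes x^{a'}e_j .
\]
So $c_{a',j}=0$ unless $a'+pj=a+pi$. As $0\le a,a'<1$, this equality forces $(a',j)=(a,i)$. The remaining coefficient $c_{a,i}$ equals $1$, because $\sigma_i\simeq\id$. Hence $\sigma_Q=\id$, and Corollary~\ref{cor:two} shows that $\sigma\simeq\id$.
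\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollaries~\ref{cor:reduce} and~\ref{cor:two}, $\mathcal{M}^{\mathrm{Aut}}(B)\simeq\Aut(E)$ is a discrete group. The map $b\mapsto[b]$ is an injective homomorphism $B^\times\to\Aut(E)$, natural in $B$. Given $\sigma\in\Aut(E)$, Proposition~\ref{prop:coh} provides $b\in B^\times$ such that $[b]^{-1}\sigma$ is the identity on cohomology. By Proposition~\ref{prop:rigid}, $\sigma\simeq[b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights} and Corollary~\ref{cor:decomp}]
The corollary follows from Proposition~\ref{prop:formal} and \eqref{eq:cartier}. The conjugate filtration is induced by the truncations $\tau^{\le i}K_X$, which Proposition~\ref{prop:formal} identifies with $\bigoplus_{j\le i}\cH^j(K_X)[-j]$. By construction, $b\in\mathbb{G}_m(B)$ acts on the $j$-th summand by $b^j$.
\end{proof}

\end{document}
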